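# Hessenberg splines and the dot action for all finite Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boretsky, Hodges, Lesnevich, McAllister and Pappe proved that the spline modules of dihedral Hessenberg spaces are free, gave bases, and determined the dot action. We treat all finite Coxeter groups, including H₃ and H₄. We prove freeness and construct flow-up bases. We show that the inner product of any left and any right dot character is the generating function of an inversion statistic, and that the normalized dot characters span the graded representation ring integrally. This yields a characterization of every dot character, and an algorithm computing it, in every type and rank. We also prove the restriction conjecture of Liao, Precup and Shareshian.

## 1. Introduction

### 1.1 Setting

Let $W$ be a finite Coxeter group of rank $r$, acting on the Euclidean space $V$ spanned by a reduced root system $\Phi\supset\Phi^+\supset\Delta$. Any $W$-invariant choice of root lengths is allowed. Write $\alpha(t)$ for the inner product of $\alpha$ and $t$. Let $S=\operatorname{Sym}(V\otimes\mathbb C)$, with $V$ in degree one. For $H\subseteq\Phi^+$ put
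$$M_H=\{f:W\to S\mid f(w)\equiv f(ws_\alpha)\bmod w\alpha\ \text{ for all } w\in W,\ \alpha\in H\}.$$
This carries a left action and a right action of $\phi\in S$, and the dot action of $g\in W$:
$$(\phi f)(w)=\phi f(w),\qquad (f\phi)(w)=f(w)\,w(\phi),\qquad (g\cdot f)(w)=g(f(g^{-1}w)).$$
The left and right dot representations are $L_H=M_H/S_+M_H$ and $R_H=M_H/M_HS_+$. We identify them with their graded characters in $\mathcal R[q]$, where $\mathcal R$ is the character ring of $W$. All characters of $W$ are real, and we extend their inner product $\langle\,,\rangle$ bilinearly. Put $\ell_H(w)=\#\{\alpha\in H:w\alpha<0\}$.

Call $t\in V$ *admissible* if $\alpha(t)\ne1$ for all $\alpha\in\Phi$. For such $t$ put
$$H_t=\{\alpha\in\Phi^+:|\alpha(t)|<1\},$$
and let $\pi_t(q)$ be the Poincaré polynomial of the stabilizer $W_t$. Only finitely many pairs $(H_t,W_t)$ occur.

**Definition.** A *threshold set* is a set $H_t$ with $t$ admissible and dominant ($t$ may lie on walls). A *Hessenberg set* is a subset $H\subseteq\Phi^+$ such that, for every plane $\Pi$ spanned by roots, $H\cap\Pi$ is a threshold set of $\Phi\cap\Pi$.

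Threshold sets are Hessenberg, as one sees by projecting $t$ to $\Pi$. The definition includes the existing notions.

* Every lower ideal of a crystallographic root poset is a threshold set [Sh, Theorem 1.4].
* Every lower ideal of the dihedral root poset of [B+], where roots have unit length, is a threshold set. Take $t$ on a ray slightly to one side or the other of the bisector of the dominant chamber.
* For unit roots in any type, order $\Phi^+$ by $\alpha\le\beta$ if $\beta-\alpha\in\mathbb R_{\ge0}\Delta$. A lower ideal meets each plane in a lower ideal, so it is Hessenberg. In type H₄, sixteen of these ideals are not threshold sets [CK].

### 1.2 Previous results

For dihedral groups, [B+] proves freeness, computes the Hilbert series, constructs flow-up bases, and determines $L_H$ and $R_H$. I know of no corresponding results for general Hessenberg sets in H₃ or H₄.

For a root ideal of a Weyl group, $M_H$ is the equivariant cohomology of a regular semisimple Hessenberg variety, and $L_H$ is its cohomology with Tymoczko's action [Ty]. Freeness follows from the affine paving [DPS]. The following is known about the characters.

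* In type A they are given by chromatic quasisymmetric functions. This was conjectured by Shareshian and Wachs, and proved by Brosnan–Chow [BC] and independently by Guay-Paquet.
* Precup and Sommers [PS] reduce their computation to the cohomology of certain nilpotent Hessenberg varieties, with component-group actions.
* Brosnan, Hong and Lee [BHL] give a Hecke algebra formula when $H$ comes from a smooth Schubert variety (see also Trinh [Tr]). They verify by computer that this formula, together with [PS], determines every $L_H$ in the exceptional Weyl types and in types B, C, D up to rank 10. They expect the same in every rank.
* Liao, Precup and Shareshian [LPS, Conjecture 1.3] conjecture a formula for the restriction of $L_H$ to a parabolic subgroup. They prove it when all factors of the subgroup have type A.

### 1.3 New results

Throughout, $W$ is any finite Coxeter group, and $H,J$ are Hessenberg sets unless stated otherwise.

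**Theorem A.** *For both actions of $S$, the module $M_H$ is free. It has a homogeneous basis $(\rho_w)_{w\in W}$, where $\rho_w$ is supported on $\{u\ge w\}$ in Bruhat order and $\rho_w(w)=\prod_{\alpha\in H,\,w\alpha<0}w\alpha$. Moreover*
$$\operatorname{Hilb}M_H=\frac{\sum_wq^{\ell_H(w)}}{(1-q)^r},\qquad q^{|H|}L_H(q^{-1})=L_H(q),\qquad R_H(g)=\frac{(1-q)^r}{\det(1-qg)}L_H(g).$$
*For threshold sets, $\rho_w$ is given by the explicit product (2) below.*

For graded class functions $X,Y$ define
$$(X,Y)=\frac1{|W|}\sum_{g\in W}\frac{(1-q)^r}{\det(1-qg)}\,X(g)Y(g).$$
Define the two-sided inversion polynomial
$$P_{H,J}(q)=\sum_{w\in W}q^{|\Phi^+\cap\, w\Phi^+\cap\,(H\cup wJ)|}.$$

**Theorem B.** $\ \langle L_H,R_J\rangle=(L_H,L_J)=P_{H,J}(q)$.

**Theorem C.** *For dominant admissible $t$, the quotient $\Lambda_t=L_{H_t}/\pi_t$ is the character of a graded representation. The $\Lambda_t$ span $\mathcal R[q^{\pm1}]$ over $\mathbb Z[q^{\pm1}]$.*

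For $I\subseteq\Delta$, a superscript $I$ denotes the construction for the parabolic subsystem $\Phi_I$, and ${}^IW$ denotes the set of shortest representatives of the cosets $W_Iz$.

**Theorem D.** *Let $W$ be irreducible. Then $(L_H)$ is the unique family $(X_H)$ in $\mathcal R[q]$, indexed by the Hessenberg sets, such that:*

1. *$q^{|H|}X_H(q^{-1})=X_H(q)$, and $\pi_t$ divides $X_{H_t}$ for all dominant admissible $t$;*
2. *$(X_H,X_J)=P_{H,J}$ for all $H,J$;*
3. *$X_{\Phi^+}=\pi_0\mathbf 1$, and $X_J=\operatorname{Ind}_{W_I}^WL^I_J$ for every threshold set $J$ of every $\Phi_I$ with $I\subsetneq\Delta$.*

*The algorithm of §5.3 computes coefficients $c_{g,t}\in\mathbb R[q^{\pm1}]$, independent of $H$, such that*
$$R_H(g)=\sum_tc_{g,t}\,\frac{P_{H,H_t}}{\pi_t}\qquad\text{for every Hessenberg set }H.\tag{1}$$

For reducible $W$, the module $M_H$ is the tensor product of the modules of the factors, so Theorem D covers all cases.

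**Theorem E.** *For $I\subseteq\Delta$ and $z\in{}^IW$, the set $zH\cap\Phi_I$ is Hessenberg in $\Phi_I$, and*
$$\operatorname{Res}^W_{W_I}L_H=\sum_{z\in{}^IW}q^{\ell_H(z)}L^I_{zH\cap\Phi_I}.$$
*In particular, [LPS, Conjecture 1.3] holds.*

Theorem D is a characterization and an algorithm. It is not a closed or manifestly positive formula. Section 6 gives closed formulas for one Hessenberg set in each of H₃ and H₄.

**Sources of ideas.** Reduction to rank two is due to Guillemin and Zara [GZ]; we give a short proof of the case we need. Divided differences act on Hessenberg splines in [Te], [Gu] and [B+]. Our gallery bases are modelled on those of weighted KLR algebras [We]. Section 4 adapts the argument by which the Langlands classification gives linear independence of characters of graded Hecke algebras [BaC, §4.4]. The use of bar invariance and almost orthonormality in §5 follows Lusztig's theory of canonical bases; compare [Lu].

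## 2. Two-sided splines and galleries

### 2.1 Triangular families

For any $H,J\subseteq\Phi^+$, let $\Gamma(H,J)$ be the following graph on $W$. For $\alpha\in\Phi^+$, it has an edge $\{w,s_\alpha w\}$ labelled $\alpha$ whenever $\alpha\in H$ or $w^{-1}\alpha\in\pm J$. A *spline* is an $S$-valued function whose values at the ends of each edge agree modulo the label. Let $M_{H,J}$ be the $S$-module of splines. Note that $M_{\emptyset,J}=M_J$.

The labels of the edges going up from $w$ in Bruhat order form the set
$$U_w=\Phi^+\cap w\Phi^+\cap(H\cup wJ).$$
A *triangular family* consists of homogeneous splines $f_w$, for $w\in W$, such that $f_w$ is supported on $\{u\le w\}$ and $f_w(w)=\prod_{\alpha\in U_w}\alpha$.

**Lemma 2.1.** *A triangular family is a basis of $M_{H,J}$. If one exists, every spline on the subgraph induced by a Bruhat upper set extends to $W$.*

*Proof.* Independence follows from triangularity. Let $f$ be a spline on an upper set, and let $w$ be maximal in its support. Every $\alpha\in U_w$ divides $f(w)$, so $f_w(w)$ divides $f(w)$. Subtract the corresponding multiple of $f_w$ and repeat. This expresses $f$ as the restriction of a combination of the $f_w$. ∎

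### 2.2 Galleries

Let $K$ be the fraction field of $S$, and let $A=S\rtimes W\subset K\rtimes W$. Identify a function $f:W\to K$ with $\sum_wf(w)w$. The left and dot actions become left multiplication, and the right action becomes right multiplication. Every $M_H$ is a left ideal of $A$.

The *Catalan arrangement* consists of the hyperplanes $\alpha=0,\pm1$, for $\alpha\in\Phi^+$. For a region $x$ of this arrangement, put $H_x=H_t$ for any $t\in x$, and put $M_x=M_{H_x}$. The definitions give $M_xw=M_{w^{-1}x}$. Set
$$E(x,y)=\{a\in K\rtimes W:M_xa\subseteq M_y\}.$$
Since $KM_x=K\rtimes W$, right multiplication identifies $E(x,y)$ with $\operatorname{Hom}_A(M_x,M_y)$.

Put $\partial_\alpha=(1-s_\alpha)\alpha^{-1}=\alpha^{-1}(1+s_\alpha)$. If $x,x'$ are adjacent across a hyperplane belonging to $\alpha\in\Phi^+$, define
$$\psi(x,x')=\begin{cases}\partial_\alpha&\text{if the step crosses }\alpha=0,\\ \alpha&\text{if it enters the strip }|\alpha|<1,\\ 1&\text{if it leaves that strip.}\end{cases}$$

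**Lemma 2.2.** $\psi(x,x')\in E(x,x')$.

*Proof.* Let $f\in M_x$. The third case is clear. In the second case, $f\alpha\in M_x$, and its values at $w$ and $ws_\alpha$ are both divisible by $w\alpha$.

In the first case $x'=s_\alpha x$ and $\alpha\in H_x=H_{x'}$. The function $h=f\partial_\alpha$ has values
$$h(w)=\frac{f(w)-f(ws_\alpha)}{w\alpha}\in S,$$
and $h(ws_\alpha)=h(w)$. Also $h\alpha=f-fs_\alpha\in M_x$. For $\beta\in H_x\setminus\{\alpha\}$ we have $ws_\beta\alpha\equiv w\alpha\not\equiv0$ modulo $w\beta$. Cancelling this factor gives $h(w)\equiv h(ws_\beta)$ modulo $w\beta$. ∎

A *gallery* $\gamma=(x_0,\dots,x_m)$ is a sequence of successively adjacent regions. It is *minimal* if it crosses no hyperplane twice. A generic line segment gives a minimal gallery. Put
$$\psi_\gamma=\psi(x_0,x_1)\cdots\psi(x_{m-1},x_m),\qquad e_H=\prod_{\alpha\in H}\alpha.$$

**Proposition 2.3.** *Let $x,y$ be regions. For each $w\in W$ choose any minimal gallery $\gamma_w$ from $x$ to $wy$. Then the elements $a_w=\psi_{\gamma_w}w$ form a left $S$-basis of $E(x,y)$. If $x,y$ are dominant, $H=H_x$ and $J=H_y$, then $(e_Ha_w)$ is a triangular family for $\Gamma(H,J)$.*

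*Proof.* Lemma 2.2 gives $a_w\in E(x,y)$. Suppose first that $x,y$ are dominant.

We claim that $e_HE(x,y)\subseteq M_{H,J}$. Let $a\in E(x,y)$ and $b=e_Ha$. The element $e_H$, supported at the identity, lies in $M_H$. Hence $b\in M_J$. For $\alpha\in H$, consider
$$\alpha^{-1}(1-s_\alpha)e_H=(1+s_\alpha)(e_H/\alpha).$$
Its values are $e_H/\alpha$ at $1$, $s_\alpha(e_H/\alpha)$ at $s_\alpha$, and zero elsewhere, so it lies in $M_H$. Therefore $\alpha^{-1}(1-s_\alpha)b$ has polynomial values. Since $s_\alpha$ acts trivially on $S/(\alpha)$, we get $b(w)\equiv b(s_\alpha w)$ modulo $\alpha$. This proves the claim.

Let $\beta_1,\dots,\beta_l$ be the positive roots whose linear hyperplanes $\gamma_w$ crosses, in order. They form the inversion sequence of a reduced word for $w$. On expanding each $\partial_\beta=\beta^{-1}(1+s_\beta)$, the group elements in $a_w$ are
$$s_{\beta_{i_1}}\cdots s_{\beta_{i_k}}w,\qquad i_1<\dots<i_k.$$
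Such an element is obtained by deleting $k$ letters from that word. So $a_w$ is supported on $\{u\le w\}$, and only $k=0$ contributes at $w$.

We compute the contribution of each $\alpha\in\Phi^+$ to $a_w(w)$. If $w^{-1}\alpha<0$, the gallery crosses $\alpha=0$, and it enters the strip exactly when $\alpha\notin H$. If $w^{-1}\alpha>0$, it does not cross $\alpha=0$, and it enters the strip exactly when $\alpha\in wJ\setminus H$. Consequently
$$(e_Ha_w)(w)=\prod_{\alpha\in U_w}\alpha.$$
By Lemma 2.1 the $e_Ha_w$ are a basis of $M_{H,J}$. By the claim, the $a_w$ are a basis of $E(x,y)$.

The general case follows from $E(ux,u'y)=uE(x,y)u'^{-1}$ and $u\psi_\gamma u^{-1}=\pm\psi_{u\gamma}$, for $u,u'\in W$. ∎

## 3. Proofs of Theorems A and B

**Lemma 3.1.** *Let $\alpha_1,\dots,\alpha_m$ be distinct positive roots and $\phi_1,\dots,\phi_m\in S$. Suppose that, for each plane $\Pi$ spanned by two of these roots, the congruences $\phi\equiv\phi_i\bmod\alpha_i$ with $\alpha_i\in\Pi$ have a common solution. Then all $m$ congruences have a common solution.*

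*Proof.* Induct on $m$. After subtracting a solution of the first $m-1$ congruences, we may assume $\phi_i=0$ for $i<m$. For each such plane $\Pi$ containing $\alpha_m$, the product $\prod_{i<m,\,\alpha_i\in\Pi}\alpha_i$ divides $\phi_m$ in the polynomial ring $S/(\alpha_m)$. Products belonging to different planes are coprime in this ring. So $\alpha_1\cdots\alpha_{m-1}$ divides $\phi_m$ modulo $\alpha_m$, and a suitable multiple of it is a solution. ∎

**Proposition 3.2.** *For Hessenberg sets $H,J$, the graph $\Gamma(H,J)$ has a triangular family.*

*Proof.* Let $\Pi$ be a plane spanned by roots, let $\Psi=\Phi\cap\Pi$, and let $W'$ be its reflection group. Each coset $W'u$ contains an element $z$ with $z\Phi^+\cap\Psi=\Psi^+$. The map $a\mapsto az$ identifies the rank-two graph $\Gamma(H\cap\Psi,zJ\cap\Psi)$ with the graph on $W'u$ formed by the edges with labels in $\Pi$. It is order preserving, because for $\alpha\in\Psi^+$ we have $a^{-1}\alpha>0$ if and only if $(az)^{-1}\alpha>0$.

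Both $H\cap\Psi$ and $zJ\cap\Psi=z(J\cap z^{-1}\Pi)$ are threshold sets of $\Psi$. By Proposition 2.3 this rank-two graph has a triangular family. The proof of Lemma 2.1 then shows that $S$-valued splines on its upper sets extend.

Now fix $w$. On the upper set $X=\{u:u\not<w\}$, define a spline $f$ by $f(w)=\prod_{\alpha\in U_w}\alpha$ and $f=0$ elsewhere. We enlarge $X$ one element at a time. If $u$ is maximal in $W\setminus X$, extending $f$ to $u$ means solving
$$f(u)\equiv f(s_\alpha u)\bmod\alpha\qquad(\alpha\in U_u).$$
The rank-two extension property, applied to $X\cap W'u$, solves the congruences in any one plane. Lemma 3.1 solves them all, and we take the homogeneous component of degree $|U_w|$. Continuing until $X=W$ produces $f_w$. ∎

**Proof of Theorem A.** Let $(f_w)$ be a triangular family for $\Gamma(\emptyset,H)$. Thus $f_w(w)=\prod_{\alpha\in H,\,w\alpha>0}w\alpha$. It is a left basis of $M_H$ by Lemma 2.1, and a right basis by the same elimination. Then $\rho_w=w_0\cdot f_{w_0w}$ is a basis with the stated supports and values. This gives the Hilbert series.

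Suppose $H$ is a threshold set, so that $H=H_y$ for a dominant region $y$. Let $x_\infty$ be the dominant region with $H_{x_\infty}=\emptyset$. Proposition 2.3 supplies the $f_w$, and gives
$$\rho_w=\pm\,\psi_\gamma\,w,\qquad \gamma\text{ a minimal gallery from }-x_\infty\text{ to }wy.\tag{2}$$

For any Hessenberg $H$, choose graded $W$-equivariant sections of the two quotient maps. Freeness gives
$$S\otimes L_H\cong M_H\cong R_H\otimes S.\tag{3}$$
On the left $W$ acts diagonally, and on the right it acts only on $R_H$. Comparing characters gives the formula for $R_H(g)$. The first isomorphism also shows that $M_H$ is a projective $A$-module.

For palindromicity, put $\int f=\sum_wf(w)/w(e_H)$ for $f\in M_H$. The terms with a pole along a given root hyperplane come in pairs $w,ws_\alpha$, where $\alpha\in H$ and the hyperplane is $w\alpha=0$. With $e'=e_H/\alpha$, such a pair contributes
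$$\frac1{w\alpha}\left(\frac{f(w)}{w(e')}-\frac{f(ws_\alpha)}{ws_\alpha(e')}\right),$$
which has no pole there. Hence $\int:M_H\to S$ is a $W$-equivariant, left $S$-linear map of degree $-|H|$.

Using pointwise products, $\int\rho_uf_w$ vanishes unless $u\le w$, and equals $1$ if $u=w$. Reducing modulo $S_+$ gives a perfect invariant pairing between $(L_H)_i$ and $(L_H)_{|H|-i}$. Since characters of $W$ are real, these two representations are isomorphic. ∎

**Proof of Theorem B.** Form $M_H\otimes_SM_J$ using the left actions. Since $M_J$ is free, this is the module of functions $F:W\to M_J$ with
$$F(w)-F(ws_\alpha)\in(w\alpha)M_J\qquad(\alpha\in H).$$
An invariant of the diagonal $W$-action has the form $F(w)=w\cdot b$. So the invariants correspond to the $b\in M_J$ with $b-s_\alpha\cdot b\in\alpha M_J$ for all $\alpha\in H$.

This condition implies $b(w)\equiv b(s_\alpha w)$ modulo $\alpha$ for all $w$. Conversely, assume these congruences. Then $b'=(b-s_\alpha\cdot b)/\alpha$ is $S$-valued, and it satisfies those congruences defining $M_J$ whose label is not $\pm\alpha$. It satisfies the others because $s_\alpha\cdot b'=b'$. (This is the divided-difference argument of [B+].) Hence
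$$(M_H\otimes_SM_J)^W\cong M_{H,J}.$$
By (3), the left side has Hilbert series $(L_H,L_J)/(1-q)^r$. By Proposition 3.2, the right side has Hilbert series $P_{H,J}/(1-q)^r$. Finally $(L_H,L_J)=\langle L_H,R_J\rangle$ by Theorem A. ∎

## 4. Proof of Theorem C

We may assume $r\ge1$. Consider the graded algebra
$$B=\bigoplus_{x,y}E(x,y),$$
summed over all regions, with matrix multiplication and idempotents $1_x$. Modules over $B$ and its subalgebras will be graded and finite-dimensional. Two are *equivalent* if they are isomorphic up to a degree shift.

View each irreducible representation $\chi$ of $W$ as an $A$-module killed by $S_+$. Put
$$N_\chi=\bigoplus_x\operatorname{Hom}_A(M_x,\chi).$$
Every $M_x$ is isomorphic, as a graded $A$-module, to the module of its dominant translate, so it is projective. Also $M_{x_\infty}=A$. By Morita equivalence, the $N_\chi$ are pairwise inequivalent simple $B$-modules.

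### 4.1 Local algebras

Say that a region $x$ is *at* a point $p$ if $p\in\bar x$. Put
$$1_p=\sum_{x\text{ at }p}1_x,\qquad B_p=\bigoplus_{x,y\text{ at }p}E(x,y)\cap(K\rtimes W_p).$$
A minimal gallery between regions at $p$ crosses only hyperplanes through $p$, and all its regions are at $p$. So for $x,y$ at $p$ and $w\in W_p$, every factor of $a_w$ lies in $B_p$. These $|W_p|$ elements $a_w$ are independent, hence form a $K$-basis of $K\rtimes W_p$. By Proposition 2.3 they form an $S$-basis of $1_xB_p1_y$.

Let $O_p$ be the largest open ball centred at $p$ that meets only hyperplanes through $p$. Stabilizers are generated by reflections. So for $p'\in O_p$ we have $W_{p'}\subseteq W_p$ and $B_{p'}\subseteq B_p$.

**Lemma 4.1.** *Let $t$ be admissible. Then $B_t$ has one simple module up to equivalence. For any $B_t$-module $N$ and any region $x$ at $t$, the quotient*
$$\operatorname{ch}_tN=\dim_q(1_xN)/\pi_t$$
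*is independent of $x$ and lies in $\mathbb N[q^{\pm1}]$. It is a power of $q$ if $N$ is simple.*

*Proof.* All regions at $t$ have the same module $M_x$. By Lemma 2.2 and the basis just described, $B_t$ is a matrix algebra over the algebra generated by $S$, $W_t$ and the $\partial_\alpha$ with $\alpha(t)=0$. This is the nil-Hecke algebra of $W_t$.

The nil-Hecke algebra acts faithfully on $S$ on the right, as the algebra of all $S^{W_t}$-linear endomorphisms. This standard fact follows from the perfect pairing on $S$ given by the longest divided difference [Hi, Chapter IV]: dual bases give matrix units. Now $S$ is free over $S^{W_t}$ of graded rank $\pi_t$, and $\pi_t$ is palindromic. So the unique graded simple module has graded dimension $\pi_t$, up to shift. A composition series gives the assertion for general $N$. ∎

For a $B$-module $N$ and admissible $t$, put $\operatorname{ch}_tN=\operatorname{ch}_t(1_tN)$. Use the same notation for a $B_p$-module when $t\in O_p$.

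**Lemma 4.2 (nearest point).** *Let $(C,G)$ be $(B,W)$ or $(B_p,W_p)$. Let $N_1,\dots,N_m$, with $m\ge1$, be pairwise inequivalent simple $C$-modules, and let $o\in V$ be fixed by $G$. Let $p'$ be a point nearest to $o$ in*
$$\bigcup\{\bar x:1_xN_i\ne0\text{ for some }i\}.$$
*If $C=B_p$, assume $p'\in O_p$. Then some $1_{p'}N_i$ is nonzero, and the nonzero ones are pairwise inequivalent simple $B_{p'}$-modules.*

*Proof.* The first assertion is immediate. Let $\mathfrak a\subseteq C$ be the two-sided ideal generated by the $1_x\in C$ with $\operatorname{dist}(o,x)<|o-p'|$. It kills every $N_i$.

Let $x,y$ be at $p'$, and let $w\in G\setminus W_{p'}$. The distinct points $p'$ and $wp'$ are equally far from $o$, so their midpoint is strictly closer. Choose $\gamma_w$ along a generic segment from a point of $x$ near $p'$ to a point of $wy$ near $wp'$. This gallery passes through a region whose idempotent lies in $\mathfrak a$. All factors of $a_w$ lie in $C$, so $a_w\in\mathfrak a$.

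The remaining basis elements of $1_xC1_y$, those with $w\in W_{p'}$, lie in $B_{p'}$. Thus
$$B_{p'}\longrightarrow1_{p'}(C/\mathfrak a)1_{p'}$$
is surjective. Truncation by an idempotent sends a simple module to a simple module or to zero, and inequivalent simple modules with nonzero truncations remain inequivalent. The lemma follows. ∎

### 4.2 Linear independence over every field

**Proposition 4.3.** *Let $k$ be any field, and specialize $q$ to any element of $k^\times$. Let $N_1,\dots,N_m$ be pairwise inequivalent simple modules over $B_p$, respectively $B$. Then the functions $t\mapsto\operatorname{ch}_tN_i\in k$, on the admissible points of $O_p$, respectively $V$, are linearly independent.*

*Proof.* It suffices to rule out a relation in which all coefficients are nonzero. For $B_p$, induct on the number of hyperplanes through $p$. If $p$ is admissible, evaluate at $t=p$ and apply Lemma 4.1.

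Otherwise let
$$\theta=\sum_{\beta\in\Phi,\ \beta(p)=1}\beta.$$
This vector is fixed by $W_p$, and it is nonzero because $\theta(p)>0$. Choose a region $x$ at $p$ with $1_xN_1\ne0$, and a point $p+\eta\in x$ with $\theta(\eta)\ne0$. Put $o=p+\varepsilon\theta$, where $\varepsilon$ has the sign of $\theta(\eta)$ and $2|o-p|$ is less than the radius of $O_p$.

For small $s>0$, the point $p+s\eta\in x$ is closer to $o$ than $p$ is. So the nearest point $p'$ of Lemma 4.2 satisfies $|p'-o|<|p-o|$. It follows that $p'\in O_p$ and $\theta(p'-p)\ne0$. In particular $p'$ misses one of the hyperplanes $\beta=1$ through $p$, so fewer hyperplanes pass through $p'$.

Restrict the relation to admissible $t$ near $p'$. By Lemma 4.2 it becomes a nontrivial relation for pairwise inequivalent simple $B_{p'}$-modules. Their functions are constant along open rays from $p'$ inside $O_{p'}$, so the relation holds at all admissible points of $O_{p'}$. This contradicts the induction hypothesis.

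For $B$, apply Lemma 4.2 with $o=0$, and use the local case in the same way. ∎

**Proof of Theorem C.** The function $t\mapsto\operatorname{ch}_tN_\chi$ is $W$-invariant. For dominant admissible $t$ and $x$ at $t$, we have $1_xN_\chi=\operatorname{Hom}_W(L_{H_t},\chi)$. Palindromicity gives
$$\operatorname{ch}_tN_\chi=q^{-|H_t|}\langle\Lambda_t,\chi\rangle.$$
By Lemma 4.1, $\Lambda_t$ is a graded character.

By Proposition 4.3, the columns of the matrix $(\langle\Lambda_t,\chi\rangle)_{t,\chi}$ are independent over every residue field of $\mathbb Z[q^{\pm1}]$. So the finitely generated module $\mathcal R[q^{\pm1}]/\operatorname{span}(\Lambda_t)$ vanishes modulo every maximal ideal. By Nakayama's lemma it is zero. ∎

Note that $\Lambda_0$ has total dimension one, and that the constant spline is invariant. Hence $\Lambda_0=\mathbf 1$.

## 5. Restriction and determination

A threshold set $J$ of $\Phi_I$ is also a threshold set of $\Phi$: give $t$ large values on $\Delta\setminus I$. This does not change $W_t$. The graph defining $M_J$ splits over the cosets $wW_I$, which the dot action permutes. Therefore
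$$L_J=\operatorname{Ind}_{W_I}^WL^I_J.\tag{4}$$
For $g\in W_I$, the weight $(1-q)^r/\det(1-qg)$ is the same whether computed in $W$ or in $W_I$. So the form $(\,,)$ satisfies Frobenius reciprocity. It is positive definite on real class functions when $0\le q<1$.

### 5.1 Proof of Theorem E

For $z\in{}^IW$ we have $z\Phi^+\cap\Phi_I=\Phi_I^+$. It follows, plane by plane, that $H(z)=zH\cap\Phi_I$ is Hessenberg in $\Phi_I$.

Let $J$ be a threshold set of $\Phi_I$, and write $w=az$ with $a\in W_I$ and $z\in{}^IW$. The part of $\Phi^+\cap w\Phi^+\cap(J\cup wH)$ inside $\Phi_I$ is
$$\Phi_I^+\cap a\Phi_I^+\cap(J\cup aH(z)).$$
Since $a$ permutes $\Phi^+\setminus\Phi_I$, the part outside $\Phi_I$ has size $n(z)=|H|-|H(z)|-\ell_H(z)$. Thus
$$P_{J,H}=\sum_zq^{n(z)}P^I_{J,H(z)}.$$
By Theorem B, (4) and reciprocity, the difference $\operatorname{Res}L_H-\sum_zq^{n(z)}L^I_{H(z)}$ is orthogonal to every $L^I_J$. It is zero by Theorem C for $W_I$. Now replace $q$ by $q^{-1}$, multiply by $q^{|H|}$, and use palindromicity. ∎

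### 5.2 Uniqueness in Theorem D

We have shown that $(L_H)$ satisfies conditions 1–3.

A conjugacy class is *elliptic* if it meets no proper $W_I$, or equivalently if its elements have no eigenvalue $1$. We use the following fact from the classification of conjugacy classes [GP, Chapter 3 and Appendix B].

> In an irreducible finite Coxeter group, distinct elliptic classes have distinct characteristic polynomials, with one exception. In $F_4$, the classes $C_1,C_2$ of Coxeter elements of the long and short $D_4$ subsystems have the same polynomial. Each has 32 elements.

Write $\delta_C$ for the indicator function of a class $C$.

Put $q=v^2$ and $\sigma=v+v^{-1}$. The elements
$$\lambda_t=v^{\deg\pi_t-|H_t|}\Lambda_t$$
are invariant under $v\mapsto v^{-1}$, so they lie in $\mathcal R[\sigma]$. Since $\mathbb Z[v^{\pm1}]=\mathbb Z[\sigma]\oplus v\mathbb Z[\sigma]$, Theorem C shows that they span $\mathcal R[\sigma]$ over $\mathbb Z[\sigma]$.

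If nonzero $b,b'\in(\mathcal R\otimes\mathbb Q)[\sigma]$ have $\sigma$-degrees $d,d'$ and leading coefficients $\beta,\beta'$, then
$$(b,b')=\langle\beta,\beta'\rangle\,v^{-d-d'}+\text{higher powers of }v.\tag{5}$$
In particular $(b,b)$ determines $d$.

Let $(X_H)$ satisfy conditions 1–3. By condition 2 and definiteness, every $\mathbb Q(v)$-linear relation among the $L_H$ holds among the $X_H$. So $L_H\mapsto X_H$ defines an isometry $T$ of $\mathcal R\otimes\mathbb Q(v)$.

By condition 1, $T\lambda_t\in\mathcal R[\sigma]$, so $T$ maps $\mathcal R[\sigma]$ into itself. By (5), $T$ maps $\mathcal R$ into itself. We may therefore regard $T$ as an operator on real class functions, independent of $v$.

Setting $q=0$ shows that $T$ preserves $\langle\,,\rangle$. As it also preserves $(\,,)$, it commutes with multiplication by
$$\kappa(g)=\frac{(1-q)^r}{\det(1-qg)}.$$
So it preserves the space of class functions supported on the elements with any given characteristic polynomial. Since $T\mathbf 1=\mathbf 1$, it fixes the indicator function of each such set.

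By condition 3 and Theorem C for $W_I$, the operator $T$ also fixes every class function induced from a proper $W_I$. These include all $\delta_C$ with $C$ non-elliptic, because $\operatorname{Ind}\delta_{C\cap W_I}$ is a positive multiple of $\delta_C$ when $C$ meets $W_I$. Hence $T=1$, unless $W=F_4$ and $T$ exchanges $\delta_{C_1}$ and $\delta_{C_2}$.

In that case, the quotient of $W$ by the reflection subgroup of the long roots is $S_3$. Let $\chi$ be its two-dimensional irreducible character, pulled back to $W$. Then $\chi(C_1)=2$ and $\chi(C_2)=-1$. So $\chi-T\chi=3(\delta_{C_1}-\delta_{C_2})$ has squared norm $9\cdot64/1152=1/2$. This contradicts $T\chi\in\mathcal R$. Thus $T=1$ in all cases. ∎

### 5.3 The algorithm

We store vectors as linear combinations of the $\lambda_t$. All their products are known from
$$(\Lambda_t,\Lambda_{t'})=\frac{P_{H_t,H_{t'}}}{\pi_t\,\pi_{t'}}.$$
The aim is to express each $\delta_C$ in this form.

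**Step 1: reduce degrees.** Start with the finite list $(b_i)$ of the $\lambda_t$. Formula (5) gives their degrees $d_i$ and the Gram matrix of their leading coefficients $\beta_i$. If this matrix is singular, take a rational null vector $(c_j)$, so that $\sum_jc_j\beta_j=0$. Choose $i$ with $c_i\ne0$ and $d_i$ maximal, and replace $b_i$ by
$$\sum_jc_j\sigma^{d_i-d_j}b_j.$$
Discard the result if its norm is zero, and repeat.

Each move preserves the $\mathbb Q[\sigma]$-span and lowers $\sum_i(d_i+1)$, so the process stops. At the end the $\beta_i$ are independent, so $\deg\sum_i\phi_i(\sigma)b_i=\max_i(\deg\phi_i+d_i)$. The span contains $\mathcal R$, so the $b_i$ of degree zero already span $\mathcal R\otimes\mathbb Q$. By independence there are no others. The final list is thus a basis of $\mathcal R\otimes\mathbb Q$.

**Step 2: diagonalize.** Let $\Omega(q)=((b_i,b_j))$. The matrix $\Omega(0)^{-1}\Omega(q)$ represents multiplication by $\kappa$. Decompose $\mathbf 1=\lambda_0$ along the joint eigenspaces of its Taylor coefficients. Each component is the indicator function of the elements with one characteristic polynomial, and the eigenvalue identifies that polynomial. This gives $\delta_C$ for all elliptic classes except $C_1,C_2$ in $F_4$.

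For those two, we know their span, their sum and their common norm, hence the unordered pair $\{\delta_{C_1},\delta_{C_2}\}$. By the last paragraph of §5.2, exactly one labelling makes all the $\Lambda_t$ computed below into characters.

**Step 3: induce.** For non-elliptic $C$, obtain $\delta_C$ from a proper parabolic subgroup, by (4) and recursion on the rank. For a reducible subgroup, take products over its factors.

We now have expressions $\frac{|W|}{|C|}\delta_C=\sum_tc_{g,t}\Lambda_t$ for $g\in C$, with coefficients in $\mathbb R[v^{\pm1}]$. Keeping only the even powers of $v$ puts the coefficients in $\mathbb R[q^{\pm1}]$. Pair with $L_H$. Since $(L_H,\delta_C)=\frac{|C|}{|W|}R_H(g)$, Theorem B gives (1). This completes the proof of Theorem D. ∎

## 6. An example in types H₃ and H₄

Take unit roots, let $\theta$ be the dominant root, and let $t=(1+\varepsilon)\theta$ with $\varepsilon>0$ small. Then $H=H_t=\Phi^+\setminus\{\theta\}$. Write $[n]=1+q+\dots+q^{n-1}$. We have $\pi_0/\pi_t=a(q)[h]$, of degree $2m+1$, with the following data.

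| $W$ | $\pi_t$ | $a(q)$ | $h$ | $m$ |
|---|---|---|---|---|
| H₃ | $[2]^2$ | $1+q^2+q^4$ | 10 | 6 |
| H₄ | $[2][6][10]$ | $(1+q^6)(1+q^{10})$ | 30 | 22 |

**Proposition 6.1.** *Let $V'$ be the Galois conjugate of the reflection character. Then*
$$L_H=\pi_t\,\bigl(a(q)[h-1]\,\mathbf 1+q^m\,V'\bigr).$$
*In particular, $L_H$ is not a permutation representation.*

*Proof.* The reflection $s_\theta$ inverts exactly the positive roots not orthogonal to $\theta$, so it has length $2m+1$. If $w\theta<0$, then $2m+1\le\ell(w)+\ell(ws_\theta)\le2\ell(w)-1$, so $\ell(w)\ge m+1$.

By the Hilbert series, the inclusion $M_{\Phi^+}\subset M_H$ is therefore an equality in degrees below $m$. Hence $L_{\Phi^+}\to L_H$ is bijective in those degrees and injective in degree $m$. As $\Lambda_t$ is palindromic of degree $2m$,
$$\Lambda_t=a(q)[h-1]\,\mathbf 1+q^mY$$
for some character $Y$. Its degree is $a(1)=r$.

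For a simple reflection $s$, Theorem E gives $L_H(s)|_{q=1}=|W|-2|W_t|$, so $Y(s)=r-2$. For a Coxeter element $c$, the formula for the polynomial $R_H(c)$ forces $\Lambda_t(c)$ to vanish at $q=e^{2\pi i/h}$. This gives $Y(c)=-(1+\sqrt5)/2$.

The only irreducible characters of degree at most $r$ are $\mathbf 1,V,V'$ and their sign twists. Since $V(c)=(\sqrt5-1)/2$, the two values above force $Y=V'$. The character of $L_H$ is then irrational, so it is not a permutation character. ∎
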